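\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{{\mathscr Ric}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\M}{{\mathsf M}}

\begin{document}

\title[A short proof of gradient estimates for fast diffusion]
{Nonlinear fast diffusion with evolving metric and potential:
A short proof of the Hamilton-Souplet-Zhang estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taheri and Vahidifar proved, by separate arguments, two local gradient
estimates for positive solutions of
$\partial_t u-\Delta_f u^p=\N(t,x,u)$ on smooth metric measure spaces
with evolving metric and potential. We give one short proof of both, with
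the same hypotheses, over the full ranges of exponents and with explicit
constants. The equation is differentiated once in the direction of the
gradient. The result is evaluated at a maximum point of
$(t/\tau-\varrho^2/R^2)\,u^{\alpha-1}|\nabla u|$, where it becomes a cubic
inequality for the maximum value. The two estimates correspond to two
choices of $\alpha$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}\label{sec1}

The purpose of this paper is to give a simple common proof of the two main
results of Taheri and Vahidifar \cite[Theorems 2.1 and 7.1]{TV}. Both bound
the spatial gradient of a positive solution of
\begin{equation}\label{FDE}
\partial_t u-\Delta_f u^p=\N(t,x,u)
\end{equation}
in the fast diffusion regime $0<p<1$.

The equation is posed on a smooth metric measure space $(M,g,d\mu)$. Thus
$(M,g)$ is a complete connected Riemannian manifold of dimension $n\ge2$,
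$d\mu=e^{-f}dv_g$, and $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$.
Both $g$ and $f$ may depend on time. Curvature is measured by the
Bakry-\'Emery tensor
\[
\Ric_f^m(g)=\Ric(g)+\nabla\nabla f-\frac{\nabla f\otimes\nabla f}{m-n},
\qquad n\le m<\infty ,
\]
in terms of which the weighted Bochner formula (see \cite{BGL}) reads
\begin{equation}\label{Bochner}
\frac12\Delta_f|\nabla z|^2-\langle\nabla z,\nabla\Delta_f z\rangle
=|\nabla\nabla z|^2+\frac{\langle\nabla f,\nabla z\rangle^2}{m-n}
+\Ric_f^m(\nabla z,\nabla z).
\end{equation}
If $m=n$, then $f$ is spatially constant and all fractions with denominator
$m-n$ are omitted. Formula \eqref{Bochner} and the first and second variation
formulas for the energy of a curve are the only identities that we quote.

Estimates of this kind go back to Hamilton \cite{Ha} and Souplet and Zhang
\cite{SZ} for the heat equation. For $\partial_tu=\Delta u^p$ on a fixed
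manifold they are due to Zhu \cite{Zhu}, Xu \cite{Xu}, Huang, Xu and Zeng
\cite{HXZ}, and Huang and Ma \cite{HM}, among others. More recently, Wang and
Hao \cite{WH} treated general filtration equations under a sectional curvature
bound. Sun and Yang \cite{SY} reached all exponents by De Giorgi iteration and
heat kernel bounds, at the price of estimating only a sufficiently high power
of $u$. Neither of these two papers has a weight, an evolving metric or a
forcing term. In the presence of all three, \cite{TV} bounds
\begin{itemize}
\item $|\nabla v|/v^{\beta/2}$ with $v=\frac{p}{1-p}u^{p-1}$, for
$p_c<p<1$, where $p_c=1-2/m$;
\item $|\nabla v|$ with $v=u^{p-1/2}$, for $p_0<p<1$, where
$p_0=\max(1/2,1-1/\sqrt{m-1})$.
\end{itemize}

The proofs in \cite[Sections 3--4 and 8--9]{TV} follow the scheme of
\cite{SZ,Xu,Zhu}. One computes the evolution of a squared gradient, in the
first case divided by a power of $v$. The Hessian terms are then bounded, in
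the second case by a matrix inequality from \cite{Xu}. Finally one multiplies
by a Li-Yau cut-off function \cite{LY} and absorbs the resulting terms one at
a time by Young's inequality. Three changes remove most of this work.
\begin{itemize}
\item Both quantities above are constant multiples of $|\nabla z|$, where
$\nabla z=u^{\alpha-1}\nabla u$. With $z$ as the unknown there is one
computation instead of two, and no quotient to differentiate.
\item We work with $|\nabla z|$ rather than its square. The Hessian then
enters only through $\nabla|\nabla z|$ and one scalar, so no matrix inequality
is needed.
\item The inequality for $|\nabla z|$ has a cubic absorption term, and the
explicit weight $t/\tau-\varrho^2/R^2$ localises it in space and time at once.
This replaces the cut-off function and the whole series of Young inequalities.
\end{itemize}

Each of these devices is classical. Changing the unknown before differentiating
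is Bernstein's method, used for porous media by Aronson \cite{Ar}. The refined
Kato inequality of Lemma \ref{kato} and the weight $R^2-\varrho^2$ come from
the Cheng-Yau estimate for harmonic functions \cite{CY},
\cite[Chapter I]{ScY}, and our proof is a parabolic version of that argument.
See \cite{BGV} for a related use of superlinear absorption. Lemma
\ref{distance} is a form of the weighted Laplacian comparison theorem \cite{Qi}
with a support function in the sense of Calabi \cite{Ca}. Our condition
\eqref{delta} on the exponents also has a precedent: for
$\partial_tu=\Delta u^p$ with $p<1$ and $m=n$ it is a special case of the
structural hypothesis of \cite[Theorem 1.5]{WH}. The contribution here is the
short route from these ingredients to both theorems of \cite{TV}.

\medskip\noindent
{\bf Plan of the paper.} Section \ref{sec2} states a general estimate, followed
by the two theorems of \cite{TV} and a Liouville theorem. The general estimate
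is proved in Sections \ref{sec3} and \ref{sec4}. The other statements are read
off from it in Sections \ref{sec5} and \ref{sec6}.

\medskip\noindent
{\bf Notation.} Fix $(x_0,t_0)$ and let $\varrho(x,t)$ be the $g(t)$-distance
from $x_0$ to $x$. It is continuous in $(x,t)$, and we work in the compact
cylinder
\[
Q=Q_{R,T}=\{(x,t):\varrho(x,t)\le R,\ t_0-T\le t\le t_0\},\qquad R,T>0 .
\]
We put $y_+=\max(y,0)$. The symbols $\N_x$ and $\N_u$ denote partial
derivatives of $\N(t,x,u)$, evaluated along the solution. As in \cite{TV},
solutions are classical, and $u$ and $\N$ are regular enough for \eqref{FDE}
to be differentiated once in space.

\section{Hamilton-Souplet-Zhang estimates in the range
\texorpdfstring{$(m-1)(1-p)^2<1$}{(m-1)(1-p)(1-p)<1}}\label{sec2}

The geometric hypothesis is that of \cite{TV}: the metric and potential are of
class $\mathscr C^2$ and, for some constants $k,h\ge0$,
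\begin{equation}\label{hyp}
\Ric_f^m(g)\ge-(m-1)kg,\qquad \partial_tg\ge-2hg\qquad\text{in }Q .
\end{equation}
We consider exponents $p>0$ and $\alpha\in\mathbb R$ such that
\begin{equation}\label{delta}
\delta:=\theta(1-\theta)-\frac{(m-1)(1-p)^2}{4}>0,
\qquad\text{where }\theta=p-\alpha .
\end{equation}
Such an $\alpha$ exists exactly when $(m-1)(1-p)^2<1$. To a positive solution
$u$ we attach the functions
\begin{equation}\label{sXY}
\sigma=\frac{u^\alpha}{\sqrt{pu^{p-1}}},\qquad
X=u^{\alpha-1}|\N_x|,\qquad
Y=\N_u+(\alpha-1)\frac{\N}{u}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{hyp} and \eqref{delta}. Let $u$ be a positive solution of
\eqref{FDE} and put
\[
A=\sup_Q u^\alpha,\qquad B=\sup_Q\sigma,\qquad
E=\sup_Q(\sigma^2X)^{1/3}+\sup_Q\sigma Y_+^{1/2}.
\]
Then at every $(x,t)\in Q$ with $t>t_0-T$,
\begin{equation}\label{main-est}
\Big(1-\frac{\varrho^2}{R^2}\Big)u^{\alpha-1}|\nabla u|
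\le\frac{10m}{\delta}\left\{A\Big[\frac1R+\sqrt k\Big]
+B\Big[\frac1{\sqrt{t-t_0+T}}+\sqrt h\Big]+E\right\}.
\end{equation}
\end{theorem}

The next two statements are Theorems 2.1 and 7.1 of \cite{TV}. There the
bracket $[1/R+\sqrt k]$ contains a further term $k^{1/4}/\sqrt R$, which is
not needed.

\begin{theorem}\label{TV1}
Assume \eqref{hyp}, let $p_c<p<1$, and let $\beta\le1$ satisfy
\[
P(\beta):=\beta^2-\frac{2-p}{1-p}\beta+\frac m2<0 .
\]
For a positive solution $u$ of \eqref{FDE} put $v=\frac p{1-p}u^{p-1}$,
$\M=\sup_Qv$ and $\Sigma(t,x,v)=pu^{p-2}\N(t,x,u)$. Then in $Q_{R/2,T}$, for
$t>t_0-T$ and with $C=C(p,\beta,m)$,
\begin{align*}
\frac{|\nabla v|}{v^{\beta/2}}\le C\bigg\{
&\Big[\frac1R+\sqrt k\Big]\M^{1-\beta/2}
+\Big[\frac1{\sqrt{t-t_0+T}}+\sqrt h\Big]\M^{(1-\beta)/2}\\
&+\sup_Q\Big[\frac{|\Sigma_x|}{v^{(3\beta-2)/2}}\Big]^{1/3}
+\sup_Q v^{(1-\beta)/2}\Big[\frac{\beta\Sigma}{v}-2\Sigma_v\Big]_+^{1/2}
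\bigg\}.
\end{align*}
\end{theorem}

\begin{theorem}\label{TV2}
Assume \eqref{hyp} and let $p_0<p<1$. For a positive solution $u$ of
\eqref{FDE} put $v=u^{p-1/2}$, $\M=\sup_Qv$ and
$\Sigma^\star(t,x,v)=(p-1/2)u^{p-3/2}\N(t,x,u)$. Then in $Q_{R/2,T}$, for
$t>t_0-T$ and with $C=C(p,m)$,
\begin{align*}
|\nabla v|\le C\bigg\{
&\Big[\frac1R+\sqrt k\Big]\M
+\Big[\frac1{\sqrt{t-t_0+T}}+\sqrt h\Big]\M^{\frac p{2p-1}}\\
&+\sup_Q v^{\frac{2p}{3(2p-1)}}|\Sigma^\star_x|^{1/3}
+\sup_Q v^{\frac p{2p-1}}[\Sigma^\star_v]_+^{1/2}\bigg\}.
\end{align*}
\end{theorem}

The global and static versions in \cite{TV} follow by letting $R\to\infty$ and
by taking $h=0$, respectively.

\begin{remark}
The choice $\alpha=0$ satisfies \eqref{delta} for $1-4/(m+3)<p<1$, and extends
Xu's bound on $|\nabla u|/u$ \cite[Theorem 1.2]{Xu} to the present setting.
The choice $\alpha=p-1/2$ is allowed for $|p-1|<1/\sqrt{m-1}$. This includes
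the porous medium range of \cite{HXZ}. For $2<m<5$ it also includes exponents
below both $p_c$ and $p_0$, although the estimate then depends on a lower as
well as an upper bound for $u$.
\end{remark}

As usual, the local estimate has a consequence for ancient solutions, that is,
solutions on $M\times(-\infty,0)$.

\begin{theorem}\label{ancient}
Let $g$ and $f$ be independent of time with $\Ric_f^m(g)\ge0$, and assume
\eqref{delta}. Suppose that $\N=\N(u)$ satisfies $u\N_u\le(1-\alpha)\N$ for all
$u>0$. Then a positive ancient solution of \eqref{FDE} with
$u^\alpha+\sigma=o(\varrho+\sqrt{|t|})$ at infinity is constant in space. If
also $\inf\N>0$, no such solution exists.
\end{theorem}

\section{An evolution inequality:
\texorpdfstring{$\mathscr L=\partial_t-pu^{p-1}\Delta_f$ acting on
$w=u^{\alpha-1}|\nabla u|$}{L acting on w}}\label{sec3}

Put
\[
z=\int_1^us^{\alpha-1}\,ds,\qquad w=|\nabla z|=u^{\alpha-1}|\nabla u| .
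\]
Throughout this section the hypotheses of Theorem \ref{main} are in force, and
we work at a point of $Q$ where $w>0$. We write $\nu=\nabla z/w$, and
$\phi_\nu=\langle\nabla\phi,\nu\rangle$ for any function $\phi$.

\begin{lemma}\label{kato}
With $H=\Delta_fz-w_\nu$ we have
\[
(\Delta_fz)_\nu\le\Delta_fw-\frac{H^2}{(m-1)w}+(m-1)kw .
\]
\end{lemma}

\begin{proof}
In an orthonormal basis with $e_1=\nu$ we have $w_j=z_{1j}$. Hence
$H=\sum_{i\ge2}z_{ii}-\langle\nabla f,\nabla z\rangle$, and by the
Cauchy-Schwarz inequality
\[
|\nabla\nabla z|^2-|\nabla w|^2+\frac{\langle\nabla f,\nabla z\rangle^2}{m-n}
\ge\sum_{i=2}^nz_{ii}^2+\frac{\langle\nabla f,\nabla z\rangle^2}{m-n}
\ge\frac{H^2}{m-1}.
\]
Insert this and $\frac12\Delta_fw^2=w\Delta_fw+|\nabla w|^2$ into
\eqref{Bochner}, use \eqref{hyp}, and divide by $w$.
\end{proof}

Note from \eqref{sXY} that
$\sigma^2\mathscr L=\sigma^2\partial_t-u^{2\alpha}\Delta_f$.

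\begin{lemma}\label{evolution}
The function $w$ satisfies
\begin{equation}\label{evol}
\sigma^2\mathscr L[w]+\delta w^3\le3u^\alpha w|\nabla w|
+\big[(m-1)ku^{2\alpha}+\sigma^2(h+Y)\big]w+\sigma^2X .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla u^p=pu^\theta\nabla z$, multiplying \eqref{FDE} by
$u^{\alpha-1}$ gives
\begin{equation}\label{zeq}
\partial_tz=pu^{p-1}\Delta_fz+p\theta u^{\theta-1}w^2+u^{\alpha-1}\N .
\end{equation}
Let $\lambda=|\nabla u|/u=u^{-\alpha}w$, so that $(u^c)_\nu=c\lambda u^c$ for
every real $c$. We have
\begin{gather*}
\partial_tw=(\partial_tz)_\nu-\tfrac12w\,\partial_tg(\nu,\nu)
\le(\partial_tz)_\nu+hw,\\
(u^{\alpha-1}\N)_\nu=u^{\alpha-1}\langle\N_x,\nu\rangle+Yw\le X+Yw .
\end{gather*}
Differentiating \eqref{zeq} along $\nu$ therefore yields
\[
\partial_tw\le pu^{p-1}\Big[(\Delta_fz)_\nu+(p-1)\lambda\Delta_fz
+2\theta\lambda w_\nu-\theta(1-\theta)\lambda^2w\Big]+(h+Y)w+X .
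\]
In the square bracket write $\Delta_fz=H+w_\nu$, apply Lemma \ref{kato}, and
maximise over $H$:
\[
(p-1)\lambda H-\frac{H^2}{(m-1)w}\le\frac{(m-1)(1-p)^2}{4}\lambda^2w .
\]
The bracket is thus at most
\[
\Delta_fw+(2\theta+p-1)\lambda w_\nu-\delta\lambda^2w+(m-1)kw .
\]
Since $m\ge2$, condition \eqref{delta} forces $0<\theta<1$ and $|p-1|<1$, so
$|2\theta+p-1|\le3$. Multiplying by $\sigma^2$ and using $u^\alpha\lambda=w$
gives \eqref{evol}.
\end{proof}

\section{Localisation in a space-time paraboloid and proof of Theorem
\ref{main}}\label{sec4}

We need the usual bounds on the derivatives of $\varrho^2$. They are standard,
but we include a proof that covers the cut locus and the time dependence
together.

\begin{lemma}\label{distance}
Assume \eqref{hyp} and let $(x_1,t_1)\in Q$. Near $(x_1,t_1)$ there is a
$\mathscr C^2$ function $\psi\ge\varrho^2$ such that, at $(x_1,t_1)$,
\[
\psi=\varrho^2,\qquad|\nabla\psi|\le2R,\qquad
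\partial_t\psi\ge-2hR^2,\qquad\Delta_f\psi\le2m(1+kR^2).
\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to M$ be a minimising $g(t_1)$-geodesic from $x_0$ to $x_1$.
Then $|\dot\gamma|\le R$, and \eqref{hyp} holds along $\gamma$ at time $t_1$.
For small $\xi\in T_{x_1}M$ let $\xi(s)$ be its parallel translate along
$\gamma$. The curve $\gamma_x(s)=\exp_{\gamma(s)}(s\xi(s))$ joins $x_0$ to
$x=\exp_{x_1}\xi$. (As $g$ is only $\mathscr C^2$, take $\exp$ from any fixed
smooth metric. The variation fields are $s\xi(s)$ in any case.) Define
\[
\psi(x,t)=\int_0^1|\dot\gamma_x(s)|^2_{g(t)}\,ds\ \ge\ \varrho^2(x,t).
\]
At $(x_1,t_1)$ equality holds, and
$\partial_t\psi=\int_0^1\partial_tg(\dot\gamma,\dot\gamma)\,ds\ge-2hR^2$. The
first and second variation formulas give, at the same point,
\[
\nabla\psi=2\dot\gamma(1),\qquad
\tfrac12\Delta\psi=n-\int_0^1s^2\Ric(\dot\gamma,\dot\gamma)\,ds .
\]
With $F(s)=f(\gamma(s),t_1)$ we have
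$\frac12\langle\nabla f,\nabla\psi\rangle=F'(1)=\int_0^1(s^2F''+2sF')\,ds$.
Hence
\[
\tfrac12\Delta_f\psi
=n-\int_0^1\Big[s^2\Ric_f^m(\dot\gamma,\dot\gamma)
+\frac{(sF')^2}{m-n}+2sF'\Big]ds\le m+(m-1)kR^2,
\]
because $y^2/(m-n)+2y\ge-(m-n)$ for all real $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Translate time so that $t_0-T=0$, fix $\tau\in(0,T]$, and put
\[
\eta=\frac t\tau-\frac{\varrho^2}{R^2},\qquad
L=\max_{Q\cap\{t\le\tau\}}\eta w,\qquad
\Lambda=A\Big[\frac1R+\sqrt k\Big]+B\Big[\frac1{\sqrt\tau}+\sqrt h\Big]+E .
\]
At time $\tau$ the left side of \eqref{main-est} is $\eta w$, so it suffices to
show that $\delta L\le10m\Lambda$. As $\delta\le1/4$, we may assume that
$L\ge\Lambda>0$.

Let the maximum be attained at $(x_1,t_1)$. There $w>0$ and $0<\eta\le1$, and
hence $t_1>0$ and $\varrho<R$. In the definition of $\eta$, replace $\varrho^2$
by the function $\psi$ of Lemma \ref{distance}. This does not increase $\eta$
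and does not change $\eta(x_1,t_1)$. Thus $w\le L/\eta$ near $(x_1,t_1)$ for
$t\le t_1$, with equality at $(x_1,t_1)$. Comparing derivatives at that point
gives
\begin{align*}
\eta^2|\nabla w|&=L|\nabla\eta|\le2L/R,\\
\eta^3\Delta_fw&\le L\big(2|\nabla\eta|^2-\eta\Delta_f\eta\big)
\le(2m+8)(R^{-2}+k)L,\\
-\eta^3\partial_tw&\le L\eta\,\partial_t\eta\le(\tau^{-1}+2h)L .
\end{align*}
Multiply \eqref{evol} by $\eta^3$ and insert these three bounds. Since
$\eta w=L$, $\eta\le1$, $u^\alpha\le A$, $\sigma\le B$, $\sigma^2Y\le E^2$ and
$\sigma^2X\le E^3$, we obtain
\begin{align*}
\delta L^3&\le\frac{6A}RL^2
+\Big[(3m+7)A^2(R^{-2}+k)+3B^2(\tau^{-1}+h)+E^2\Big]L+E^3\\
&\le6\Lambda L^2+(3m+7)\Lambda^2L+\Lambda^3 .
\end{align*}
As $\Lambda\le L$ and $m\ge2$, this gives
$\delta L\le(3m+14)\Lambda\le10m\Lambda$.
\end{proof}

\section{Two choices of \texorpdfstring{$\alpha$}{alpha}: Proof of Theorems
\ref{TV1} and \ref{TV2}}\label{sec5}

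In $Q_{R/2,T}$ we have $1-\varrho^2/R^2\ge3/4$. It remains to check
\eqref{delta} and to express \eqref{main-est} in terms of $v$. We write
$\simeq$ for equality up to a positive factor depending only on $p$ and
$\alpha$.

\begin{proof}[Proof of Theorem \ref{TV1}]
Take $\alpha=(p-1)(1-\beta/2)$. Then $1-\theta=(1-p)\beta/2$, and
\[
\frac{4\delta}{(1-p)^2}=\frac{2\beta}{1-p}-\beta^2-(m-1)
=(1-\beta)^2-2P(\beta)>0 .
\]
Since $v\simeq u^{p-1}$ and $\Sigma=pu^{p-2}\N$,
\[
u^\alpha\simeq v^{1-\beta/2},\qquad
w\simeq\frac{|\nabla v|}{v^{\beta/2}},\qquad
\sigma\simeq v^{(1-\beta)/2},\qquad
\sigma^2X\simeq\frac{|\Sigma_x|}{v^{(3\beta-2)/2}} .
\]
Moreover $\Sigma/v=(1-p)\N/u$ and $\Sigma_v=(2-p)\N/u-\N_u$, so
$2Y=\beta\Sigma/v-2\Sigma_v$. Finally, $\beta\le1$ gives
$A\simeq\M^{1-\beta/2}$ and $B\simeq\M^{(1-\beta)/2}$. Substituting in
\eqref{main-est} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV2}]
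Take $\alpha=p-1/2>0$. Then $\theta=1/2$ and $4\delta=1-(m-1)(1-p)^2>0$. Since
$v=u^\alpha$ and $\Sigma^\star=\alpha u^{\alpha-1}\N$,
\[
w\simeq|\nabla v|,\qquad\sigma\simeq v^{\frac p{2p-1}},\qquad
X\simeq|\Sigma^\star_x|,\qquad Y=\Sigma^\star_v .
\]
In particular $A=\M$ and $B\simeq\M^{p/(2p-1)}$. Substituting in
\eqref{main-est} proves the theorem.
\end{proof}

\section{Ancient solutions: Proof of Theorem \ref{ancient}}\label{sec6}

The deduction is the usual one, as in \cite{SZ,TV}. Fix $(x_0,t_0)$ with
$t_0<0$ and apply Theorem \ref{main} with $T=R^2$ and $k=h=0$. The assumption
on $\N$ gives $X=0$ and $Y\le0$, so $E=0$. The growth assumption gives
$A+B=o(R)$. Hence
\[
w(x_0,t_0)\le\frac{10m}{\delta}\,\frac{A+B}{R}\longrightarrow0
\qquad\text{as }R\to\infty .
\]
So $u=u(t)$ and $u'=\N(u)$. If $\inf\N>0$, then $u$ becomes negative as
$t\to-\infty$, which is impossible. \hfill$\square$

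\begin{remark}
For the first choice of $\alpha$ in Section \ref{sec5} we have
$\sigma\le C(1+u^\alpha)$, and for the second $u^\alpha\le C(1+\sigma)$. Thus
Theorem \ref{ancient} contains \cite[Theorem 2.5]{TV}, with the standing
restriction $\beta\le1$ of that paper, and \cite[Theorem 7.5]{TV}.
\end{remark}

\end{document}
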